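# Chiral p-wave superfluid as the equilibrium state of a Fermi gas in a spinor Bose condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equilibrium state of spin-1/2 fermions immersed in a polar spin-1 Bose condensate. The BCS free energy with the full momentum-dependent induced interaction is minimized over all homogeneous states, with no ansatz for the spin or orbital form of the gap. The polar p-wave phase proposed earlier for this mixture is unstable at any coupling. Under explicit conditions on the interaction constants, we prove that a chiral $p_x+ip_y$ state is the only absolute minimum, up to symmetry, at every temperature below the critical one. At weak coupling we obtain a sharp criterion for this state. For fermions confined to a plane, no restriction on the coupling strength is needed.

## I. Introduction

Interest in p-wave pairing of ultracold atoms centres on the chiral $p_x+ip_y$ state. In three dimensions it has Weyl quasiparticles. In two dimensions its vortices can bind Majorana modes, which are a resource for topological quantum computation [1,2]. A proposal for p-wave superfluidity therefore has to say which of the many p-wave phases is formed.

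Gases near a p-wave Feshbach resonance decay rapidly [3], and pairing through a Bose condensate is a natural alternative. It was proposed for spin-polarized fermions in Ref. [4], and the critical temperature has since been computed with retardation and self-energy effects in three [5] and in mixed dimensions [6]. A spinor condensate also allows triplet pairing of two-component fermions [7,8]. Matsyshyn *et al.* [8] showed that the spin waves of a polar condensate attract in a triplet channel and repel in the singlet one. They set the singlet gap to zero, assumed the polar form $\Delta\propto k_z$, and solved the gap equation numerically. The singlet equation was later studied separately [9]. Neither work compared the free energies of different states.

For an interaction truncated to its $\ell=1$ harmonic, the chiral state is known to lie below the polar one [10,11]. The two were compared numerically for a scalar Bose–Fermi mixture in Ref. [12]. If all three triplet channels attract equally, the Balian–Werthamer (BW) state lies lower still [13]. General arguments against real order parameters in two dimensions were given in Ref. [14].

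For an untruncated interaction much less is known about the absolute minimum. The BCS functional [15] has a unique s-wave minimizer when the interaction is attractive at every momentum transfer [16]. Anisotropic pairing has been treated near the critical temperature $T_c$ [17]. The closest result is that of Deuchert *et al.* [18], who identified the minimizers in a temperature interval below $T_c$, in two dimensions and for s-wave pairing in three. They also proved that their method, which requires a certain linear operator to be nonnegative, fails whenever $|\Delta(\mathbf k)|$ is anisotropic.

Here we find the absolute minimum for the mixture of Ref. [8] at all temperatures, although its gap is anisotropic and has nodes. We show that the operator in question has only one negative direction. We then remove this direction by adapting the axis of the chiral state to each competing state. The competitors include singlet–triplet mixtures, nonunitary states and all partial waves.

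## II. Model

We use the model of Ref. [8] and set $\hbar=k_B=1$. Bosons of mass $M_B$ and fermions of mass $M_F$ interact through

$$
\mathcal H_{\rm int}=\frac{c_0}{2}:\!\hat n_B^2\!:+\frac{c_2}{2}:\!\hat{\mathbf J}^2\!:+\frac{g_F}{2}:\!\hat n_F^2\!:+\frac{\alpha}{2}\hat n_B\hat n_F+\beta\,\hat{\mathbf S}\cdot\hat{\mathbf J},
\tag{1}
$$

where $\hat{\mathbf J}$ and $\hat{\mathbf S}$ are the boson and fermion spin densities. We take $c_0,c_2>0$ and $\beta\ne0$. The condensate is then polar, and its director defines the spin axis $z$. The fermion dispersion is $\xi=k^2/2M_F-\mu$ with $\mu=k_F^2/2M_F>0$, and $N_0=M_Fk_F/2\pi^2$.

The static density and transverse spin susceptibilities of the condensate are $4M_Bn_B/(q^2+\kappa_i^2)$, where $\kappa_i^2=4M_Bn_Bc_i$ and $i=0,2$, respectively. The induced interaction between two fermions is therefore $-U_0-\frac12U_2(\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y)$, with

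$$
U_0(q)=\frac{\alpha^2M_Bn_B}{q^2+\kappa_0^2},\qquad U_2(q)=\frac{2\beta^2M_Bn_B}{q^2+\kappa_2^2}.
\tag{2}
$$

These are the kernels of Ref. [8] at zero frequency. In real space they are Yukawa potentials.

We write the pair amplitude as $\hat F(\mathbf k)=(F_s+\mathbf F\cdot\boldsymbol\sigma)i\sigma_y$, where $F_s$ is even and $F_{x,y,z}$ are odd in $\mathbf k$. The attractions in the four channels are

$$
V_z\equiv V=U_0+U_2,\qquad V_x=V_y=U_0,\qquad V_s=U_0-U_2-\frac{g_F\Lambda^2}{q^2+\Lambda^2}.
\tag{3}
$$

The contact term acts only on singlets, and we have regularized it with an arbitrary finite cutoff $\Lambda$.

A homogeneous state is a $4\times4$ matrix $0\le\Gamma(\mathbf k)\le1$ of finite kinetic energy. Its BCS free energy density is [15]

$$
\mathcal F=\int_{\mathbf k}\Big\{\xi\operatorname{tr}\hat\gamma+\frac T2\operatorname{tr}\big[\Gamma\ln\Gamma+(1-\Gamma)\ln(1-\Gamma)\big]\Big\}-\sum_a\langle F_a,V_aF_a\rangle,
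\tag{4}
$$

$$
\Gamma(\mathbf k)=\begin{pmatrix}\hat\gamma(\mathbf k)&\hat F(\mathbf k)\\ \hat F^\dagger(\mathbf k)&1-\hat\gamma^T(-\mathbf k)\end{pmatrix}.
$$

Here $\int_{\mathbf k}=\int d^3k/(2\pi)^3$, and $V_a$ acts by convolution. Equation (4) neglects retardation, the normal self-energy and the back reaction on the condensate. We minimize it without further approximation.

The strength of the induced interaction is measured by

$$
u=\frac{N_0(\alpha^2+2\beta^2)}{4c_2}.
\tag{5}
$$

In the normal mixture at $T=0$, a small uniform transverse magnetization costs the mean-field energy $\frac12c_2J_x^2+\beta S_xJ_x+(1-N_0g_F)S_x^2/N_0$. The unmagnetized mixture is thus stable only for

$$
N_0\beta^2<2c_2(1-N_0g_F).
\tag{6}
$$

## III. Gap equation and solutions for chiral superfluid phase

Let $\chi(\xi,\delta)=\tanh(E/2T)/2E$ with $E=\sqrt{\xi^2+\delta^2}$. This function decreases with $\delta$ and $T$, while $\delta\chi$ increases with $\delta$. For a state in which only $F_z$ is nonzero, the gap equation reads

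$$
\Delta(\mathbf k)=\int_{\mathbf p}V(\mathbf k-\mathbf p)F_z(\mathbf p),\qquad F_z=\chi(\xi,|\Delta|)\,\Delta .
\tag{7}
$$

Put $\chi_0=\chi(\xi,0)$. The largest eigenvalue of $\chi_0^{1/2}V\chi_0^{1/2}$ in the $\ell=1$ channel falls strictly from $\infty$ to $0$ as $T$ grows. We define $T_c$ as the temperature at which it equals one.

Eliminating $\hat\gamma$ from Eq. (4) gives (see Appendix, part 1)

$$
\mathcal F\ge\mathcal E[F]=\int_{\mathbf k}\Phi_k(|F|^2)-\sum_a\langle F_a,V_aF_a\rangle,\qquad |F|^2=\sum_a|F_a|^2 .
\tag{8}
$$

The function $\Phi_k$ is strictly convex, and $\Phi_k'=1/\chi(\xi,\delta)$ at $|F|=\delta\chi(\xi,\delta)$. When only $F_z$ is nonzero, the bound is attained by a unique $\hat\gamma$.

Let us first show that *the polar phase is unstable at any coupling and temperature*. The argument is of the type used in Refs. [14,18]. Let $F_z=P$ be a nonzero real odd solution of Eq. (7). Its gap is continuous and odd, so it vanishes somewhere on every sphere. Hence $P^2$ is not isotropic, and some rotated copy $P_R$ has $P_R^2\ne P^2$. Consider

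$$
F_z=\sqrt{1-s}\,P+i\sqrt s\,P_R,\qquad |F_z|^2=(1-s)P^2+sP_R^2 .
$$

The interaction energy does not depend on $s$. The first term of $\mathcal E$ is strictly convex in $s$ and takes equal values at $s=0$ and $s=1$. It therefore decreases at least linearly at small $s$, and $P$ is not even a local minimum.

The state that replaces it is the *chiral state*

$$
F_s=F_x=F_y=0,\qquad \Delta(\mathbf k)=A(k,\theta)e^{i\varphi},\qquad A(k,\theta)=A(k,\pi-\theta)\ge B(k)\sin\theta .
\tag{9}
$$

The angles refer to an arbitrary orbital axis $\mathbf l$. The function $B>0$ is the isotropic gap that the BW state would have if all three triplet channels had the attraction $V$. In part 2 of the Appendix we construct such a solution of Eq. (7), with its higher harmonics, for all $T<T_c$.

**Result 1.** *Suppose that*

$$
c_2\le c_0,\qquad g_F\ge0,\qquad \alpha^2\le2\beta^2,
\tag{10}
$$

$$
u\le\min(2,\;k_F/\kappa_2).
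\tag{11}
$$

*For $0\le T<T_c$, the chiral state is the only absolute minimum of Eq. (4), up to a constant phase and the direction of $\mathbf l$. For $T\ge T_c$, the only absolute minimum is the normal state.*

Equations (6) and (10) imply $u<2$. For $\kappa_2\le k_F/2$, condition (11) therefore holds in every magnetically stable mixture that obeys Eq. (10). For the $^{23}$Na–$^{40}$K parameters of Ref. [8], with $c_2=c_0/32$ and $n_F=10^{14}$ cm$^{-3}$, this covers boson densities up to $10^{16}$ cm$^{-3}$. By Eq. (9), the spectrum has exactly two point nodes, at $\pm k_F\mathbf l$.

To prove Result 1, denote the amplitude of the chiral state by $F_*$ and put $\chi_*=\chi(\xi,A)$. Equation (7) says that $(\chi_*^{-1}-V)F_*=0$. For any competing state we then have the identity

$$
\mathcal E[F]-\mathcal E[F_*]=\sum_a\langle F_a,(\chi_*^{-1}-V_a)F_a\rangle+\mathcal R,
\tag{12}
$$

$$
\mathcal R=\int_{\mathbf k}\Big[\Phi_k(|F|^2)-\Phi_k(|F_*|^2)-\Phi_k'(|F_*|^2)\big(|F|^2-|F_*|^2\big)\Big].
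$$

By convexity $\mathcal R\ge0$, with equality only if $|F|=|F_*|$.

The operator $\chi_*^{-1}-V$ is not nonnegative [18], but we are free to choose $\mathbf l$. Let $W$ be multiplication by $\sqrt{V(r)}$ in real space. For a weight $\rho(\mathbf k)\ge0$ define $K[\rho]=W\rho W$. Let $\Pi$ project on the odd functions that have azimuthal number $m=0$ about $\mathbf l$ and are orthogonal to

$$
e(\mathbf r)=W(r)\,j_1(k_Fr)\;\mathbf l\cdot\hat{\mathbf r}.
$$

In part 3 of the Appendix we show that, under conditions (10) and (11),

$$
\|\Pi K[\chi_*]\Pi\|<1,\qquad \|K[\chi_*]\|_{\rm odd}<2 .
\tag{13}
$$

If $\Pi Wh=Wh$, then $\|Wh\|^2=\langle\chi_*^{1/2}W\Pi Wh,\chi_*^{-1/2}h\rangle$, and the Cauchy–Schwarz inequality gives

$$
\langle h,Vh\rangle\le\|\Pi K[\chi_*]\Pi\|\,\langle h,\chi_*^{-1}h\rangle .
\tag{14}
$$

The same inequality holds for every odd $h$ with the norm $\|K[\chi_*]\|_{\rm odd}$. We now examine the terms of Eq. (12).

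(i) Conditions (10) give $U_0(r)\le U_2(r)$ for all $r$. Hence $V_s\le0$, and the singlet term is positive unless $F_s=0$.

(ii) For the same reason $V_{x,y}\le V/2$. By the second bound in Eq. (13), the $x$ and $y$ terms are positive unless $F_x=F_y=0$.

(iii) The $z$ term is a sum over $m$. The parts with $m\ne0$ are nonnegative, and they vanish only for $|F_*|(C_+e^{i\varphi}+C_-e^{-i\varphi})$ with constant $C_\pm$ (Appendix, part 2).

(iv) The overlap $\langle e,WF_z\rangle$ equals $\mathbf l\cdot\mathbf b$, where the complex vector $\mathbf b$ depends only on the competing state. We choose $\mathbf l$ perpendicular to both $\operatorname{Re}\mathbf b$ and $\operatorname{Im}\mathbf b$, which does not change $\mathcal E[F_*]$. (An axis is selected by a weighted integral in a similar way in a recent study of liquid crystals [19].) Equation (14) now applies to the $m=0$ part of $F_z$, whose contribution is positive unless it vanishes.

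Thus $\mathcal F\ge\mathcal E[F_*]$. Equality requires the form in (iii) together with $|F|=|F_*|$, so one of $C_\pm$ vanishes and the other is a phase. The two possibilities differ by $\mathbf l\to-\mathbf l$.

For $T\ge T_c$ we use Eq. (12) with $F_*=0$. By Eq. (A3), $\ell=1$ is the strongest odd channel, so $\chi_0^{-1}-V\ge0$ on odd functions. All terms are then nonnegative, and $\mathcal R=0$ forces $F=0$. This completes the proof.

The proof also applies to spin-polarized fermions in a scalar condensate [4,12]. Their functional is half of $\mathcal E$ with the single component $F_z$ and $V=U_0$. The chiral state is its only absolute minimum for $N_0U_0(q{=}0)\le\min(2,k_F/\kappa_0)$.

Conditions (10) are sufficient but not necessary. At weak coupling they can be replaced by a sharp criterion. Define the Fermi-surface coupling constants

$$
\lambda_\ell[U]=\frac{N_0}{2}\int_{-1}^1dt\,P_\ell(t)\,U\big(k_F\sqrt{2-2t}\big),\qquad \lambda_p=\lambda_1[V],\qquad \lambda_s=\sup_{\ell\ \rm even}\lambda_\ell[V_s].
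$$

**Result 2.** *Take any $c_0,c_2>0$, any $\alpha$, any $\beta\neq0$ and either sign of $g_F$, and multiply all interactions (3) by $\zeta>0$. If $\lambda_p>\lambda_s$, the conclusion of Result 1 holds for all $\zeta<\zeta_0$, where $\zeta_0>0$ does not depend on temperature.*

The proof is in part 4 of the Appendix. As $\zeta\to0$, a channel with coupling constant $\zeta\lambda>0$ becomes unstable at $\ln(\mu/T)\sim1/\zeta\lambda$ [20]. For $\lambda_s>\lambda_p$ the singlet instability therefore comes first, and the conclusion fails.

Finally, let the fermions be confined to a plane inside the three-dimensional condensate, as in Ref. [6]. The real-space potentials are unchanged, and $V_a(q)$ is replaced by $\int V_a\,dq_z/2\pi$. The channel $m=1$ now defines $T_c$.

**Result 3.** *In the planar geometry, conditions (10) alone imply that the only absolute minima for $0\le T<T_c$ are $F_s=F_x=F_y=0$, $\Delta=A(k)e^{\pm i\varphi}$, up to a phase. Here $A(k)>0$ for $k>0$.*

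Indeed, an odd function on the plane has no $m=0$ part. Step (iii) then gives $\chi_*^{-1}-V\ge0$ on all odd functions. Step (ii) follows from $U_0<V$, step (i) is unchanged, and Eq. (13) is not needed. The state is fully gapped. With spin quantized perpendicular to the director, it consists of two copies of the topological weak-pairing phase of Ref. [2]. In this geometry $T_c$ is the mean-field pairing temperature, not the Berezinskii–Kosterlitz–Thouless one.

Our estimates also bound the critical temperature in three dimensions. For $c_2\le c_0$, a nonzero bounded solution of Eq. (7) can exist only if

$$
1\le\frac{u\kappa_2}{k_F}\Big[2.87+0.55\ln\Big(1+\frac{\mu}{2T}\Big)\Big].
\tag{15}
$$

This remains true with the frequency-dependent kernels of Refs. [8,9] (Appendix, part 5). The example of Ref. [8] has $\alpha=\beta=0.3c_0$ and $n_B=n_F=10^{14}$ cm$^{-3}$, which gives $u\approx0.097$ and $\kappa_2/k_F\approx0.046$. Result 1 applies to it for $g_F\ge0$, but Eq. (15) requires $T<e^{-390}\mu$. We cannot reconcile this with the gap reported there at $T=0.035\,T_F$. Larger $u$ and $\kappa_2$ are more favourable. For $\alpha=0$, $\kappa_2=k_F$ and $u\to1$, one has $\lambda_p\approx0.10$, and the weak-coupling formula suggests $T_c\sim10^{-4}\mu$.

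## IV. Conclusions

We have identified the equilibrium superfluid of a Fermi gas in a polar spinor condensate. The polar p-wave phase is unstable. Under conditions (10) and (11), the absolute minimum of the BCS free energy is a chiral state whose spin axis is locked to the director of the condensate. It acquires no singlet or nonunitary admixture, and there is no further transition between $T_c$ and $T=0$. At weak coupling the same holds whenever $\lambda_p>\lambda_s$. In a planar Fermi gas obeying Eq. (10), the equilibrium state is a gapped topological superfluid at any coupling.

These results are exact for homogeneous states in the static mean-field theory. We have not proved them with retardation and self-energy effects, which can lower $T_c$ considerably [5]. In three dimensions the critical temperatures we estimate in the stable mixture are low, and they remain the main obstacle to an experiment.

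## Appendix. Bounds on the free energy and the gap equation

### 1. Reduced functional

After symmetrization in $\pm\mathbf k$, the kinetic term in Eq. (4) becomes $\xi+\frac{\xi}{2}\operatorname{tr}\tau_3\Gamma$, where $\tau_3$ is the Nambu matrix. Let $f_{1,2}\le\frac12$ be the singular values of $\hat F$, so that $|F|^2=(f_1^2+f_2^2)/2$. Take a matrix $\hat\delta$ with the same singular vectors and singular values $\delta_{1,2}$. Then

$$
H=\begin{pmatrix}\xi&-\hat\delta\\-\hat\delta^\dagger&-\xi\end{pmatrix}
$$

has eigenvalues $\pm\sqrt{\xi^2+\delta_j^2}$. The Gibbs inequality reads

$$
\operatorname{tr}H\Gamma+T\operatorname{tr}[\Gamma\ln\Gamma+(1-\Gamma)\ln(1-\Gamma)]\ge-T\operatorname{tr}\ln(1+e^{-H/T}).
$$

Optimizing over $\delta_j$, we find that the integrand in Eq. (4) is at least $\frac12\sum_j\Phi_k(f_j^2)$, where

$$
\Phi_k(f^2)=\xi+\sup_{\delta\ge0}\Big[2\delta f-2T\ln\Big(2\cosh\frac{E}{2T}\Big)\Big].
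\tag{A1}
$$

At $T=0$ the last term is $-E$, and we ignore the null set $\xi=0$.

The supremum lies at $f=\delta\chi$, so $\Phi_k'=\delta/f=1/\chi$. This increases strictly with $f$. Hence $\Phi_k$ is strictly convex, a property used for s-wave pairing in Ref. [16], and Eq. (8) follows. If $f_1=f_2$, equality holds precisely when $\Gamma$ is the Gibbs matrix of the optimal $H$.

### 2. Chiral solution

From here on, momenta are in units of $k_F$ and energies in units of $\mu$, so $\xi=k^2-1$. The operator $V$ has the kernel

$$
v=N_0V(q)=\sum_{i=0,2}\frac{a_i}{D_i},\qquad D_i=\kappa_i^2+q^2,\qquad a_i\ge0,\qquad a_0+a_2=u\kappa_2^2,
$$

with respect to the measure $k\,d\xi\,d\Omega/4\pi$. Here $q^2=k^2+p^2-2kpt$. Its partial waves are

$$
v_\ell(k,p)=\sum_i\frac{a_i}{2kp}Q_\ell(\cosh\eta_i),\qquad\cosh\eta_i=\frac{k^2+p^2+\kappa_i^2}{2kp}.
\tag{A2}
$$

The Legendre function has the representation

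$$
Q_\ell(\cosh\eta)=\int_\eta^\infty \frac{e^{-(\ell+1/2)x}\,dx}{\sqrt{2\cosh x-2\cosh\eta}} .
$$

Together with $\cosh x-\cosh\eta\ge(x-\eta)\sinh\eta$, this gives

$$
0<Q_{\ell+1}\le e^{-\eta}Q_\ell,\qquad Q_\ell\le\sqrt{\frac{\pi}{(2\ell+1)\sinh\eta}}\;e^{-(\ell+1/2)\eta}.
\tag{A3}
$$

As a function of the relative azimuth $\psi$, each $D_i$ has the form $X-Y\cos\psi$. The Fourier coefficients of $1/D_i$ are $z^{|m|}/\sqrt{X^2-Y^2}$, with $z=(X-\sqrt{X^2-Y^2})/Y<1$. Away from the axis, the azimuthal harmonics of $v$ therefore satisfy

$$
v^{(0)}>v^{(1)}>v^{(2)}>\dots>0 .
\tag{A4}
$$

The planar kernel is a positive superposition of such terms and obeys Eq. (A4) as well.

We solve the equations

$$
B=v_1[\chi(\xi,B)B],\qquad A=v^{(1)}[\chi(\xi,A)A]
\tag{A5}
$$

by monotone iteration, a standard method for s-wave gap equations [21]. Both right-hand sides are increasing maps. For $\delta\le C$ and $C\geq 1$ we have $\delta\chi\le\min(\frac12,C/p^2)$. The convolution of this bound with $v$ is $O(\sqrt C)$ uniformly in $k$, and it decays at least as $\ln k/k$. For large $C$, both maps thus preserve the set of functions between $0$ and $C$. Iteration from any bounded subsolution increases to a solution of finite kinetic energy.

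For $0<T<T_c$, the linear map $v_1\chi_0$ has a positive bounded eigenfunction with eigenvalue above one. The Matsubara sum for $\chi$ shows that $\chi(\xi,\delta)\ge\chi_0/[1+(\delta/\pi T)^2]$. A small multiple of the eigenfunction is therefore a subsolution, which yields $B>0$. A solution at $T>0$ serves as a subsolution at $T=0$.

Since $\chi(\xi,B\sin\theta)\ge\chi(\xi,B)$ and $\sin\theta\,e^{i\varphi}$ is an $\ell=1$ harmonic, $B\sin\theta$ is a subsolution for $A$. Iteration preserves its reflection symmetry, and Eq. (9) follows. In the plane, $A(k)$ is constructed in the same way as $B$.

With $f=\chi_*A$, Eq. (A5) gives the identity

$$
\langle h,(\chi_*^{-1}-v^{(1)})h\rangle=\frac12\iint v^{(1)}f f'\,\Big|\frac hf-\frac{h'}{f'}\Big|^2\ge0,
\tag{A6}
$$

where primes denote the second argument. It vanishes only for $h\propto f$. For $|m|\ge2$ and $h\ne0$, Eq. (A4) gives $\langle h,v^{(m)}h\rangle<\langle|h|,v^{(1)}|h|\rangle$. This proves step (iii). The same identity for $B$ shows that

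$$
\|K[\chi(\xi,B)]\|_{\ell=1}\le1 .
\tag{A7}
$$

Here and below we use that $K[\rho]$ and $\rho^{1/2}V\rho^{1/2}$ have the same nonzero spectrum.

### 3. Proof of Eq. (13)

Put $\kappa=\kappa_2\le\kappa_0$ and $\epsilon=\min(\kappa,\frac12)$. Condition (11) reads $u\kappa\le2\epsilon$. In both momentum and real space, $v$ is bounded by the single Yukawa interaction $u\kappa^2/(q^2+\kappa^2)$. Let $I$ be the shell $k_-\le k\le k_+$ with $k_\pm=1\pm\epsilon/8$, so that $k_+/k_-\le17/15$.

Integration by parts gives

$$
\frac{v_1(k,p)}{kp}=\sum_i\frac{a_i}{2}\int_{-1}^1\frac{1-t^2}{D_i^2}\,dt .
\tag{A8}
$$

Since $|\partial_kD_i|\le2q\le D_i/\kappa$, we have $|\partial_k\ln(v_1/k)|\le2/\epsilon$. By Eq. (A5), the same bound holds for $B/k$. The minimum $B_-$ and maximum $B_+$ of $B$ on $I$ thus satisfy

$$
\ln(B_+/B_-)\le\tfrac12+\ln\tfrac{17}{15}.
\tag{A9}
$$

Moreover, $-\delta\,\partial_\delta\chi\le\delta^2/2E^3$, and the integral of the right-hand side over all $\xi$ is one. At any temperature, therefore,

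$$
\int d\xi\,[\chi(\xi,\delta)-\chi(\xi,\delta')]\le\ln(\delta'/\delta),\qquad\delta\le\delta' .
\tag{A10}
$$

We use $A\ge B_-\sin\theta$ on $I$ and $\chi_*\le1/2|\xi|$ elsewhere. This gives $\chi_*\le\rho_1+\rho_2+\rho_3+\rho_4$, where

$$
\begin{aligned}
\rho_1&=\chi(\xi,B)\,1_I,\qquad\qquad \rho_2=\frac1{2k^2},\\
\rho_3&=[\chi(\xi,B_-)-\chi(\xi,B)]\,1_I+\Big[\frac1{2|\xi|}-\frac1{2k^2}\Big]_+(1-1_I),\\
\rho_4&=[\chi(\xi,B_-\sin\theta)-\chi(\xi,B_-)]\,1_I .
\end{aligned}
$$

The first three weights are isotropic and can be treated in each channel $\ell$ separately. The operator $K[\rho]$ is linear and increasing in $\rho$.

*Weight $\rho_1$, channels $\ell\ge3$.* For $k,p\in I$ we have $\cosh\eta_i\ge1+\epsilon^2/2k_+^2$, and hence $e^{\eta_i}\ge1+16\epsilon/17$. Equations (A3) and (A7) give

$$
\|K[\rho_1]\|_{\ell\ge3}\le\Big(1+\frac{16\epsilon}{17}\Big)^{-2}\le
\begin{cases}1-1.37\epsilon,&\epsilon\le\frac14,\\ 1-1.07\epsilon,&\epsilon\le\frac12 .\end{cases}
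\tag{A11}
$$

The last step bounds a convex function by its chords.

*Weight $\rho_1$, channel $\ell=1$.* For $m=0$ we have $K[\rho_1]=\int k\,d\xi\,\rho_1|e_k\rangle\langle e_k|$. Here $e_k\propto Wj_1(kr)\,\mathbf l\cdot\hat{\mathbf r}$, with $\langle e_k,e_p\rangle=v_1(k,p)$ and $e_1\propto e$.

As $k$ varies, the squared speed of the unit vector $e_k/\|e_k\|$ is at most $\partial_k\partial_pG/G$ at $p=k$, where $G=v_1/kp$. At $p=k\in I$,

$$
D_i^2\,\partial_k\partial_pD_i^{-2}=\frac{4t}{D_i}+\frac{6q^4}{k^2D_i^2}\le\frac4{\kappa_i^2}\,\frac{\kappa_i^2}{D_i}+\frac6{k^2}\,\frac{q^2}{D_i}\le\frac4{\epsilon^2}.
$$

By Eq. (A8) the speed is at most $2/\epsilon$, so the angle between $e_k$ and $e_1$ is at most $\frac14$ on $I$. With $\hat e=e_1/\|e_1\|$, this means $\|\Pi e_k\|\le\tan\frac14\,|\langle\hat e,e_k\rangle|$. Bounding the norm by the trace and using Eq. (A7), we get

$$
\|\Pi K[\rho_1]\Pi\|_{\ell=1}\le\tan^2\tfrac14\;\langle\hat e,K[\rho_1]\hat e\rangle\le0.066 .
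\tag{A12}
$$

*Weight $\rho_2$.* In our units $V(r)\le\pi u\kappa^2e^{-\kappa r}/r\le\pi u\kappa/(\mathrm e\,r^2)$, where $\mathrm e=2.718\ldots$ Hardy's inequality $-\nabla^2\ge(\ell+\frac12)^2/r^2$ in channel $\ell$ yields

$$
\|K[\rho_2]\|_\ell\le\frac{2\pi u\kappa}{\mathrm e\,(2\ell+1)^2}.
\tag{A13}
$$

This is at most $0.257$ for $\ell=1$ and $0.095\epsilon$ for $\ell\ge3$.

*Weight $\rho_3$.* Put $y=\kappa/k=2\sinh(\eta/2)$ and $w=e^{-\eta/2}$. Equation (A3) and $\sinh\eta\ge y$ give

$$
k\,v_\ell(k,k)\le\frac{u\kappa}2\sqrt{\frac{\pi\,y\,e^{-(2\ell+1)\eta}}{2\ell+1}},\qquad y\,e^{-(2\ell+1)\eta}=w^{4\ell+1}(1-w^2).
$$

The maximum is at $w^2=(4\ell+1)/(4\ell+3)$, so

$$
k\,v_0\le0.55\,u\kappa,\qquad k\,v_1\le0.18\,u\kappa,\qquad k\,v_3\le0.077\,u\kappa .
\tag{A14}
$$

The support of $\rho_3$ lies in $k^2\ge\frac12$. There $y\le\sqrt2\kappa$, which also gives $k\,v_3\le0.4\,u\kappa^{3/2}$.

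The part of $\rho_3$ outside $I$ has the integral

$$
\frac12\ln\frac{k_+^2}{k_+^2-1}+\frac12\ln\frac1{4k_-^2(1-k_-^2)}\le\ln\frac2\epsilon+0.126 .
$$

Adding the part inside $I$ by means of Eqs. (A9) and (A10), we obtain $\int\rho_3\,d\xi\le\ln(4.3/\epsilon)$. In each channel the norm is at most the trace $\int k\,v_\ell(k,k)\rho_3\,d\xi$. Hence

$$
\|K[\rho_3]\|_{\ell=1}\le0.36\,\epsilon\ln\frac{4.3}\epsilon\le0.388,
$$

$$
\|K[\rho_3]\|_{\ell\ge3}\le\epsilon\,\min(0.154,\,0.8\sqrt\epsilon)\,\ln\frac{4.3}\epsilon\le
\begin{cases}0.74\epsilon,&\epsilon\le\frac14,\\0.44\epsilon,&\epsilon\ge\frac14 .\end{cases}
\tag{A15}
$$

The coefficient of $\epsilon$ is largest at $\epsilon\approx0.037$, where the two entries of the minimum coincide.

*Weight $\rho_4$.* On odd functions $V$ has the kernel $\frac12[v(\mathbf k-\mathbf p)-v(\mathbf k+\mathbf p)]$. For $k,p\in I$ its modulus is at most $\frac12\bar v(|t|)$, where

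$$
\bar v(t)=\frac{u\kappa^2}{\kappa^2+2k_-^2(1-t)},\qquad\int_0^1\bar v^2dt\le\frac{u^2\kappa^2}{2k_-^2}.
$$

Equation (A10) gives $\int\rho_4\,d\xi\le L(\theta)\equiv-\ln\sin\theta$. The angular average of $L^2$ is $(1-\ln2)^2+1-\pi^2/12<0.272$. We bound the norm by the Hilbert–Schmidt norm and use $LL'\le(L^2+L'^2)/2$:

$$
\|K[\rho_4]\|_{\rm odd}\le\Big[\frac{k_+^2}4\cdot0.272\cdot\frac{u^2\kappa^2}{2k_-^2}\Big]^{1/2}\le0.21\,u\kappa\le0.42\,\epsilon .
\tag{A16}
$$

*Sum of the bounds.* The projector $\Pi$ preserves $\ell$. Thus $\|\Pi K[\chi_*]\Pi\|$ is at most the largest total in the following table.

| Channel | $\rho_1$ | $\rho_2$ | $\rho_3$ | $\rho_4$ | Total |
|---|---|---|---|---|---|
| $\ell=1$ | $0.066$ | $0.257$ | $0.388$ | $0.21$ | $0.921$ |
| $\ell\ge3$, $\epsilon\le\frac14$ | $1-1.37\epsilon$ | $0.095\epsilon$ | $0.74\epsilon$ | $0.42\epsilon$ | $1-0.115\epsilon$ |
| $\ell\ge3$, $\epsilon\ge\frac14$ | $1-1.07\epsilon$ | $0.095\epsilon$ | $0.44\epsilon$ | $0.42\epsilon$ | $1-0.115\epsilon$ |

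All totals are below one. Without the projector, Eq. (A7) replaces $0.066$ by $1$, which gives $\|K[\chi_*]\|_{\rm odd}\le1.855$. This proves Eq. (13).

### 4. Weak coupling

Now put $\kappa=\min(\kappa_0,\kappa_2,\Lambda)$ and treat $\epsilon\le\min(\kappa,\frac12)$ as a free parameter. The bound $\chi_*\le\rho\equiv\sum_j\rho_j$ and Eqs. (A7)–(A10) still hold. Define $K_a$ as $K$, but with $W_a=|\zeta V_a(r)|^{1/2}$.

Each $W_a^2$ is bounded by a Yukawa potential of strength $O(\zeta)$. The Hardy, trace and Hilbert–Schmidt estimates above apply to both parities, with different constants. They give $\|K_a[\rho_2+\rho_3+\rho_4]\|\le C_\epsilon\zeta$, uniformly in $T$.

Let $M=\int k\,d\xi\,\rho_1$. The inequality $\langle\hat e,K[\rho_1]\hat e\rangle\le1$ gives $M\zeta\lambda_p\le1+o(1)$ as $\epsilon\to0$. Since $W_a$ is square integrable, $W_ae^{i\mathbf k\cdot\mathbf r}$ is norm continuous in $\mathbf k$. It follows that

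$$
\big\|K_a[\rho]-MK_a[\delta(\xi)]\big\|\le o(1)+C_\epsilon\zeta,
\tag{A17}
$$

where $\delta(\xi)$ is the Dirac function and $o(1)$ is uniform in $\zeta$ and $T$.

The nonzero spectrum of $\rho^{1/2}\zeta V_a\rho^{1/2}$ is that of $K_a^{1/2}\operatorname{sgn}(V_a)K_a^{1/2}$. This operator depends uniformly continuously on $K_a$ on bounded sets. For the weight $M\delta(\xi)$ its eigenvalues are $M\zeta\lambda_\ell[V_a]$.

Up to errors that vanish with the right-hand side of Eq. (A17), the largest eigenvalues that enter steps (i), (ii) and (iv) are therefore at most

$$
\lambda_s/\lambda_p,\qquad\lambda_1[U_0]/\lambda_p,\qquad\lambda_3[V]/\lambda_p .
$$

These ratios are below one by assumption, by $\beta\ne0$ and by Eq. (A3), respectively. Choosing first $\epsilon$ and then $\zeta$ small establishes the three steps for all $T<T_c$. Step (iii) holds at any coupling.

At $T=T_c$ the same estimates apply with $A=B=0$. Higher temperatures follow because $\chi_0$ decreases with $T$. This proves Result 2.

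### 5. Bound on the critical temperature

With retardation, the equation for the $z$ component reads [8,9]

$$
\Delta(\mathbf k,\omega_n)=T\sum_{n'}\int_{\mathbf p}\frac{g(\mathbf k-\mathbf p,\omega_n-\omega_{n'})\,\Delta(\mathbf p,\omega_{n'})}{\omega_{n'}^2+\xi_p^2+|\Delta(\mathbf p,\omega_{n'})|^2},\qquad0\le g(\mathbf q,\omega)\le V(q).
$$

Equation (7) is the case $g=V$. For a nonzero bounded solution, the function $h=\sup_n|\Delta|$ satisfies $h\le V\chi_0h$ and is $O(1/k)$ at large $k$. Taking the scalar product with $\chi_0h$ shows that $\|K[\chi_0]\|\ge1$.

We write $\chi_0\le\rho_2+[\chi_0-\rho_2]_+$. From $\chi_0\le\min(1/4T,1/2|\xi|)$ we get

$$
\int[\chi_0-\rho_2]_+\,d\xi\le1+\ln\Big(1+\frac1{2T}\Big).
$$

Equations (A13) and (A14) with $\ell=0$, which is the strongest channel, now give Eq. (15).
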